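# Six theta constants and the Calabi–Yau model of $\mathcal A_{1,3}(2)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gritsenko and Hulek proved that $\Delta_1^3$ is the unique weight 3 cusp form on the moduli space of $(1,3)$-polarized abelian surfaces with level 2 structure. They used it to turn the Voronoi compactification into a smooth projective Calabi–Yau threefold. We give a short proof of both statements. The cusp form is a product of six theta constants, whose zeros are determined by the inequality $9>6$. One congruence modulo 4 replaces the case-by-case study of the boundary stabilizers.

## 1. Introduction

Let $\Gamma\subset \mathrm{Sp}_4(\mathbb Q)$ be the stabilizer of the lattice of column vectors $\Lambda=\mathbb Z^3\oplus\frac13\mathbb Z$. Let $\Gamma(2)$ be the kernel of its action on $\Lambda/2\Lambda$. These are the groups $\Gamma_3$ and $\Gamma_3(2)$ of [GH]. They act on the Siegel space $\mathbb H_2$ of matrices $\tau=\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\right)$. With $E=\mathrm{diag}(1,3)$, the quotient $\Gamma\backslash\mathbb H_2$ is the moduli space of the $(1,3)$-polarized surfaces $X_\tau=\mathbb C^2/(\tau\mathbb Z^2+E\mathbb Z^2)$.

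Put $\mathcal A=\Gamma(2)\backslash\mathbb H_2$, and let $\mathcal A^*$ be its Voronoi compactification. We call the $\Gamma$-translates of $\mathcal H=\{\tau_2=0\}$ *mirrors*. They parametrize polarized products of elliptic curves. Let $H\subset\mathcal A^*$ be the closure of their image.

Write $\mathbf e(z)=e^{2\pi iz}$ and
$$\theta[\alpha;\beta](\tau,z)=\sum_{n\in\mathbb Z^2+\alpha}\mathbf e\left(\tfrac12n^t\tau n+n\cdot(z+\beta)\right),$$
omitting $z$ when it is zero. A pair $a,b\in\frac12\mathbb Z^2$ is *odd* if $4a\cdot b$ is odd. There are six odd pairs with $a,b\in\{0,\frac12\}^2$. Set $\delta=(0,\frac13)$ and define
$$\vartheta_{a,b}=\theta[a+\delta;b],\qquad \Theta=\prod_{\text{six odd }(a,b)}\vartheta_{a,b}.$$

Finally, let $\Delta_1$ be the form of Gritsenko and Nikulin [GN, (0.2)], whose variables are our $(\tau_1,\tau_2/3,\tau_3/9)$. It is a nonzero modular form of weight 1 for $\Gamma$, with a character of order 6, and it is odd in $\tau_2$. We use nothing else about it.

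**Theorem.**

**(A)** *The space of weight 3 cusp forms for $\Gamma(2)$ is $\mathbb C\,\Theta=\mathbb C\,\Delta_1^3$.*

**(B)** *$\mathcal A^*$ has exactly 15 singular points, all of type $\frac13(1,1,1)$. The surface $H$ avoids them. It is a disjoint union of 20 quadrics $\mathbb P^1\times\mathbb P^1$ with normal bundle $\mathcal O(-1,-1)$.*

**(C)** *There is a commutative diagram*
$$\begin{array}{ccc}\tilde Z&\longrightarrow&Z\\ \downarrow&&\downarrow\\ \mathcal A^*&\longrightarrow&Z'\end{array}$$
*in which the vertical maps blow up the singular points, the horizontal maps contract each quadric to a line, and $Z$ is a smooth projective Calabi–Yau threefold. Moreover, $Z$ is simply connected and the diagram is equivariant for $\Gamma/\Gamma(2)\cong S_6$.*

### Previous work

Barth and Nieto [BN] found a Calabi–Yau model of $\mathcal A$ by relating it, through Kummer quartics, to a double cover of their quintic. The theorem above, without $\Theta$ and without the last sentence of (C), is due to Gritsenko and Hulek [GH, §2]. In particular, (C) contains their Theorem 2.7. The later papers [HSGS] and [Fr] quote these two works, and I know no other proof. Freitag and Salvati Manni [FSM] obtained Calabi–Yau models of other Siegel threefolds from a different product of six theta constants.

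### What is new

The proof rests on the product formula $\Delta_1^3=\mathrm{const}\cdot\Theta$ and on Lemma 3, which reduces boundary stabilizers to interior ones. I have not found either in the literature. The table compares the two proofs.

| Step | In [GH] | Here |
|---|---|---|
| The 3-form | Lifting of Jacobi forms of half-integral index | Poisson summation |
| Its divisor | A Borcherds product, or symmetrisation to Igusa's form | Base points of a $(1,3)$-polarization |
| Stabilizers | Three cases, using Brasch's classification and boundary computations | Lemma 3 |
| The character, and $h^1(\mathcal O_Z)=0$ | Classification of paramodular characters, and a theorem of Freitag | Generation of $\Gamma(2)$ by squares of transvections |
| Uniqueness | Deduced from the Calabi–Yau model | Division by $\Theta$ |

Parts (B) and (C) do not use $\Delta_1$. Besides basic facts on abelian surfaces and elliptic modular forms, we use three general results:

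- Koecher's principle: a $\Gamma(2)$-invariant holomorphic function on $\mathbb H_2$ is constant [F].
- The construction and projectivity of toroidal compactifications, recalled in §4.
- The Fujiki–Nakano blow-down criterion, recalled in §5.

## 2. The group

Let $e_1,e_2,f_1,f_2$ be the columns of $\mathrm{diag}(1,1,1,\frac13)$, and let $\langle\,,\rangle$ be three times the standard symplectic form. Then $\Lambda$ is the orthogonal sum of the planes $\Lambda_i=\mathbb Ze_i+\mathbb Zf_i$, with $\langle e_1,f_1\rangle=3$ and $\langle e_2,f_2\rangle=1$. Put
$$R=\mathrm{SL}(\Lambda_1)\times \mathrm{SL}(\Lambda_2),\qquad P=\mathbb Ze_1+\mathbb Ze_2,\qquad I=\mathrm{diag}(1,-1,1,-1).$$
The involution $I\in\Gamma(2)$ acts by $\tau_2\mapsto-\tau_2$.

For primitive $v\in\Lambda$, define $d(v)\in\{1,3\}$ by $\langle v,\Lambda\rangle=d(v)\mathbb Z$, and define the transvection $t_v\in\Gamma$ by
$$t_v(w)=w+\frac{\langle v,w\rangle}{d(v)}\,v.$$
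For $v=(x,y)\in P$ we have $d(v)=\gcd(3,y)$, and $t_v$ is the translation $\tau\mapsto\tau+3vv^t/d(v)$. The translations in $\Gamma$ are given by the symmetric matrices in $\left(\begin{smallmatrix}\mathbb Z&3\mathbb Z\\3\mathbb Z&3\mathbb Z\end{smallmatrix}\right)$.

**Lemma 1.**

(a) *$\Gamma$ is generated by the five $t_v$ with $v$ in the chain $e_1,\ f_1,\ e_1+e_2,\ f_2,\ e_2$.*

(b) *A primitive vector $v$ is $\Gamma$-equivalent to $e_1$ if $d(v)=3$, and to $e_2$ if $d(v)=1$. Every primitive isotropic sublattice of rank 2 is equivalent to $P$.*

(c) *$\Gamma(2)$ is generated by the squares of all the $t_v$, and $\Gamma/\Gamma(2)=\mathrm{Sp}_4(\mathbb F_2)\cong S_6$.*

*Proof.* (a) The group $G$ generated by the five transvections contains $R$ and all translations. Since $R$ moves any vector into $P$, the group $G$ contains every $t_v$. We use the following move:

$(*)$ If $w=f_2+ce_2+u$ with $u\in\Lambda_1$, then $t_{e_2+u}^{-1}$ fixes $e_2$ and sends $w$ into $\Lambda_2$.

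Suppose $d(v)=1$. Using $R$, arrange $v=xe_1+ye_2$, so that $\gcd(3x,y)=1$. Then $t_{f_1+f_2}^{-1}v=v+(3x+y)(f_1+f_2)$ has primitive $\Lambda_2$-component. Applying $R$, then $(*)$, then $R$, we reach $e_2$.

Given $g\in\Gamma$, we may therefore multiply it by an element of $G$ to get $ge_2=e_2$. By $(*)$ we may also arrange $gf_2\in\Lambda_2$. Then $g\in R$.

(b) We have just treated $d(v)=1$. If $d(v)=3$, apply that case to $v/3$ in the dual lattice $\frac13\Lambda_1\oplus\Lambda_2$ with the form $3\langle\,,\rangle$, where the two planes exchange roles. Given a basis $v_1,v_2$ of a primitive isotropic sublattice, move $v_1$ to some $e_i$. Then $v_2\in\mathbb Ze_i\oplus\Lambda_j$ with $j\ne i$, and $\mathrm{SL}(\Lambda_j)$ moves it into $P$.

(c) Transvections generate $\mathrm{Sp}_4(\mathbb F_2)$, so $\Gamma$ maps onto this group, which has order 720. The $t_v^2$ generate a normal subgroup $G'$ of $\Gamma$ contained in $\Gamma(2)$.

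Nonconsecutive vectors of the chain are orthogonal, so their transvections commute. For $(v,w)=(f_1,e_1+e_2)$, the product $t_vt_w$ has trace $-1$ on the span of $v,w$ and is the identity on its orthogonal complement. Hence $(t_vt_w)^3=1$. Each of the other three consecutive pairs acts on its span by the standard generators of $\mathrm{SL}_2(\mathbb Z)$, so $t_vt_wt_v=t_wt_vt_w$.

Thus the five generators of $\Gamma/G'$ satisfy the Coxeter relations of $S_6$. So $|\Gamma/G'|\le720$, which proves (c). ∎

## 3. The cusp form

**Proposition 2.** *$\Theta$ is a weight 3 cusp form for $\Gamma(2)$, and $\Gamma$ preserves it up to sign. It vanishes to order 3 along the mirrors and nowhere else. Its order in each of $q_1=\mathbf e(\tau_1/2)$ and $q_3=\mathbf e(\tau_3/6)$ is exactly 1.*

*Proof.* Write $\doteq$ for equality up to a nonzero constant. Up to such a constant, $\theta[\alpha;\beta](\tau)$ depends only on $\pm(\alpha,\beta)$ modulo $\mathbb Z^4$. For odd $(a,b)$, the function $\theta[a;b](\tau,z)$ is odd in $z$. Hence
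$$\theta[a;b](\tau)=0,\qquad \theta[a\pm\delta;b](\tau)\doteq\vartheta_{a,b}(\tau).\tag{1}$$

*Modularity.* By Lemma 1(a), $\Gamma$ is generated by the translations and the element $J$ given by $e_i\mapsto f_i$, $f_i\mapsto-e_i$. A translation matrix $B$ satisfies $B\delta\in\mathbb Z^2$. So the series gives
$$\vartheta_{a,b}(\tau+B)\doteq\vartheta_{a,\;b+Ba+\frac12\operatorname{diag}B}(\tau),$$
and this substitution permutes the odd pairs modulo $\mathbb Z^4$.

Next, $J\tau=-E\tau^{-1}E$. Poisson summation gives
$$\vartheta_{a,b}(J\tau)\doteq(\det\tau)^{1/2}\,\theta[b;-a-\delta](E^{-1}\tau E^{-1})=(\det\tau)^{1/2}\sum_{j=-1}^{1}\theta[b+j\delta;a'](\tau),$$
where $a'=-E(a+\delta)\equiv a \pmod{\mathbb Z^2}$. The second equality splits $E^{-1}(\mathbb Z^2+b)$ into three cosets of $\mathbb Z^2$. By (1), the last sum is a constant multiple of $\vartheta_{b,a}$. Taking the product over the six odd pairs, we find that $\Theta$ has weight 3 for $\Gamma$, with some character $\chi$.

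*Orders at infinity.* No terms of $\vartheta_{a,b}$ cancel, because its index set never contains both $n$ and $-n$. Among the six odd pairs, each $a_i$ equals $\frac12$ four times and $0$ twice. The least value of $|n_1|$ is correspondingly $\frac12$ or $0$, and that of $|n_2|$ is $\frac16$ or $\frac13$. The least exponents of $\mathbf e(\tau_1)$ and $\mathbf e(\tau_3)$ in $\Theta$ are therefore
$$4\cdot\tfrac18=\tfrac12\qquad\text{and}\qquad4\cdot\tfrac1{72}+2\cdot\tfrac1{18}=\tfrac16.$$
These are the stated orders, and they give $\chi(t_{e_1})=\chi(t_{e_2})=-1$. By Lemma 1, $\chi$ takes values $\pm1$ and is trivial on $\Gamma(2)$. By Lemma 1(b), $e_1$ and $e_2$ represent all one-dimensional cusps of $\Gamma$, so $\Theta$ is a cusp form.

*Zeros.* We use the classical base point argument [BL, §10.1]. The three functions $\theta[a+j\delta;b](\tau,z)$, $j=0,\pm1$, form a basis of the sections of a line bundle $L$ defining the polarization of $X_\tau$. If $\vartheta_{a,b}(\tau)=0$, then by (1) the origin is a base point of $L$. The base locus is invariant under the nine translations that preserve $L$. Since $L^2=6<9$, it contains a curve.

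Write $L=M+F$, where $F\ne0$ is the fixed part and $h^0(M)=3$. If $M$ were ample, then $M^2=6$ and $L^2\ge M^2+2M\cdot F>6$. So $M^2=0$, and $M$ is numerically $3C$ for an elliptic curve $C$. Now $6=L^2>L\cdot M=3L\cdot C$ gives $L\cdot C=1$. Hence $H_1(C,\mathbb Z)$ is unimodular and splits off orthogonally. Thus $X_\tau$ is a polarized product, and $\tau$ lies on a mirror.

*Multiplicity.* On $\mathcal H$, the function $\vartheta_{a,b}$ is the Jacobi theta constant $\theta[a_1;b_1](\tau_1)$ times a nonzero series in $\tau_3$. It vanishes identically there for exactly three odd pairs, those with $a_1=b_1=\frac12$. For these,
$$\frac{\partial\vartheta_{a,b}}{\partial\tau_2}\Big|_{\mathcal H}=2\pi i\sum_{n_1}n_1\mathbf e\left(\tfrac12n_1^2\tau_1+\tfrac12n_1\right)\sum_{n_2}n_2\mathbf e\left(\tfrac12n_2^2\tau_3+n_2b_2\right).$$
Both sums have a nonzero leading term, so each of the three zeros is simple. ∎

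**Proof of (A).** We follow the classical method of restricting to the diagonal and dividing (see [F]). Let $F$ be a weight 3 cusp form for $\Gamma(2)$. Invariance under $I$ makes $F$ odd in $\tau_2$, so
$$F=h(\tau_1,\tau_3)\,\tau_2+O(\tau_2^3).$$
An element $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ of $\mathrm{SL}(\Lambda_1)$ divides $\tau_2$ by $c\tau_1+d$ and changes $\tau_3$ by $O(\tau_2^2)$. Hence $h(\cdot,\tau_3)$ is an elliptic cusp form of weight 4 for the principal congruence group of level 2. That space is zero, so $h=0$.

The same applies to every $\Gamma$-translate of $F$. So $F$ vanishes to order at least 3 along every mirror. Then $F/\Theta$ is holomorphic, and it is constant by Koecher's principle.

The form $\Delta_1$ vanishes on $\mathcal H$, hence on all mirrors. So $\Delta_1^3/\Theta$ is holomorphic. Its square is $\Gamma$-invariant, so it too is constant. ∎

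## 4. The compactification

We first recall the construction [AMRT, Ch. III]. For primitive $v$, put $n_v=t_v^2-1$. Call $(v_1,v_2,v_3)$ a *triangle* if $v_1,v_2$ is a basis of a primitive isotropic sublattice and $v_1+v_2+v_3=0$. The Voronoi fan consists of the cones spanned by $n_{v_1},n_{v_2},n_{v_3}$ for all triangles, together with their faces, including $0$.

Let $\sigma$ be a cone of dimension $k$, with complex span $\mathbb C\sigma$. Any two elements of $\mathbb C\sigma$ have product zero. Put
$$N_\sigma=\{n\in\mathbb C\sigma:1+n\in\Gamma(2)\},$$
viewed also as a subgroup of $\Gamma(2)$. By Lemma 1(b) we may move the triangle into $P$. Then $\sigma$ is a cone of positive semidefinite matrices, acting by translation. If $V_\sigma$ is the affine toric variety of $(\sigma,N_\sigma)$, then $N_\sigma\backslash\mathbb H_2$ is open in $V_\sigma\times\mathbb C^{3-k}$. Let $U_\sigma$ be the interior of its closure. The general theory gives the following.

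- $\mathcal A^*$ is a normal projective variety on which $\Gamma/\Gamma(2)$ acts. Projectivity follows from Tai's criterion [AMRT, Ch. IV], since the cones lie over faces of the convex hull of the matrices $vv^t$, $0\ne v\in P$.
- The map $N_\sigma\backslash\mathbb H_2\to\mathcal A$ extends to a holomorphic map $p:U_\sigma\to\mathcal A^*$. For a face $\sigma'$ of $\sigma$, the natural map $U_{\sigma'}\to U_\sigma$ is a local isomorphism.
- The points of $\mathcal A^*$ are the $\Gamma(2)$-classes of pairs $x=(\sigma,O)$, where $O=\tau+\mathbb C\sigma$ is the orbit of some $\tau\in\mathbb H_2$ in the Lagrangian Grassmannian. In $U_\sigma$, the pair is the point $\lim_{y\to\infty}(\tau+iyn)$, for $n$ in the relative interior of $\sigma$.
- If $\Gamma_x\subset\Gamma(2)$ is the stabilizer of the pair, then $\Gamma_x/N_\sigma$ is finite. Near $x$, the map $p$ is the quotient by this finite group.

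The next lemma treats the interior and all boundary strata at once.

**Lemma 3.** *We have $\Gamma_x=N_\sigma\times G_x$, where $G_x$ is the subgroup of $\Gamma_x$ fixing $O$ pointwise. Either $G_x=\{\pm1\}$, or $G_x=\{\pm1,\pm s\}$ with $s$ conjugate in $\Gamma$ to $I$.*

*Proof.* An element $g\in\Gamma_x$ permutes the vectors $\pm v_i$ that define $\sigma$. The $v_i$ are distinct modulo 2, so $gv_i=\pm v_i$. Thus $g$ commutes with $\mathbb C\sigma$, and it acts on $O$ as translation by some $n\in\mathbb C\sigma$.

The element $s=g(1-n)$ fixes $O$ pointwise. Some power $g^r$ with $r\ge1$ lies in $N_\sigma$. Then $s^r$ is a translation with a fixed point, so $s^r=1$.

An eigenvalue $\zeta$ of $s$ is also one of $g$, so $(\zeta-1)/2$ is an algebraic integer. All its conjugates have absolute value at most 1. Taking the norm, as in Minkowski's lemma, gives $\zeta=\pm1$. Therefore $s^2=1$, and
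$$1+2n=g^2\equiv1\pmod4,$$
because $g\equiv1\pmod 2$. Hence $n\in N_\sigma$ and $s\in G_x$. This gives the product decomposition.

Every element of $G_x$ has square 1, so $G_x$ is abelian. Its common eigenspaces are mutually orthogonal, hence symplectic, so there are at most two. Thus $|G_x|\le4$. If $s\in G_x$ is not $\pm1$, the integral projectors $(1\pm s)/2$ split $\Lambda$ into two orthogonal planes. Their Pfaffians have product 3, so $s$ or $-s$ is conjugate to $I$. ∎

We now prove (B), apart from the normal bundles.

**The toric charts.** Take a triangle $v_i=(x_i,y_i)$ in $P$, with cone $\sigma$. The lattice $N_\sigma$ consists of the symmetric matrices in $\left(\begin{smallmatrix}2\mathbb Z&6\mathbb Z\\6\mathbb Z&6\mathbb Z\end{smallmatrix}\right)$. The matrices $B_i=6v_iv_i^t$ form a basis of its index 3 sublattice $6\,\mathrm{Sym}_2(\mathbb Z)$.

If $3\mid y_i$ for some $i$, then $B_i/3\in N_\sigma$, and $V_\sigma=\mathbb C^3$. Otherwise all $d(v_i)=1$ and $y_1\equiv y_2\equiv y_3\pmod 3$. Then $(B_1+B_2+B_3)/3\in N_\sigma$, and $V_\sigma=\mathbb C^3/\mu_3$ with $\mu_3$ acting by scalars. In both cases the proper faces give smooth charts.

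**The local quotients.** If $G_x=\{\pm1\}$, then $p$ is a local isomorphism at $x$.

Otherwise the mirror of $s$ contains $O\cap\mathbb H_2$. So $\dim\sigma\le2$, and $U_\sigma$ is smooth. The involution $s$ of $U_\sigma$ fixes the image of this mirror, a surface whose closure contains $x$. Thus $s$ is a reflection at $x$. The quotient is smooth and has a smooth branch divisor.

The map $\mathbb H_2\to\mathcal A$ ramifies exactly along the mirrors, so in either case the local branch divisor is $H$. Consequently $H$ is smooth and lies in the smooth locus of $\mathcal A^*$. The singular points have type $\frac13(1,1,1)$. They correspond to the $\Gamma(2)$-classes of three-dimensional cones with all $d(v_i)=1$.

**There are 15 singular points.** As in Lemma 1(b), a triangle with all $d(v_i)=1$ can be moved to $v_1=e_2$, $v_2=e_1+ce_2$. Necessarily $c\equiv1\pmod3$. Using the element $e_1\mapsto e_1+3e_2$, $f_2\mapsto f_2-f_1$ of $\Gamma$, we reach $c=1$. So $\Gamma$ is transitive on these ordered triangles.

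The stabilizer of the cone therefore permutes the $v_i$ in all six ways, and it contains the translations. Its image in $\mathrm{Sp}_4(\mathbb F_2)$ is the full stabilizer of $P/2P$, of order $6\cdot8$. The number of singular points is $720/48=15$.

**There are 20 quadrics.** By Lemma 3 with $\sigma=0$, an element of $\Gamma$ that takes a point of $\mathcal H$ into $\mathcal H$ conjugates $I$ to $\pm I$. It lies in $R$, because $\Lambda_1$ and $\Lambda_2$ are not isometric. So the image of $\mathcal H$ in $\mathcal A$ is $Y(2)\times Y(2)$, and it has $720/36=20$ translates. Here $Y(2)$ is the open modular curve of level 2, with compactification $X(2)\cong\mathbb P^1$.

Let $U$ be the chart of the cone spanned by $n_{e_1}$ and $n_{e_2}$. It has coordinates $(q_1,q_3,\tau_2)$. The fixed locus of $I$ in $U$ is the bidisc
$$W=\{|q_1|<1,\ |q_3|<1,\ \tau_2=0\}.$$
By the description of the local quotients, $p:W\to H$ is a local isomorphism. So is the natural map $W\to X(2)^2$, and the $R$-translates of its image cover $X(2)^2$. Hence the injection $Y(2)^2\to H$ extends to a local isomorphism $X(2)^2\to H$. Since it is injective on a dense open set and its source is compact, it is an isomorphism onto a connected component $Q$. Thus $H$ is the disjoint union of the 20 translates of $Q$.

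## 5. The Calabi–Yau model

**The canonical divisor.** By Proposition 2, the form
$$\omega=\Theta\,d\tau_1\wedge d\tau_2\wedge d\tau_3\doteq\frac{\Theta}{q_1q_3}\,dq_1\wedge d\tau_2\wedge dq_3$$
is $\Gamma(2)$-invariant and has order zero along $q_1=0$ and $q_3=0$. By Lemma 1(b), every boundary divisor is $\Gamma$-equivalent to the image of one of these two. At their general points $p$ is a local isomorphism. Along $H$, a transverse coordinate is $w=\tau_2^2$, and $\tau_2^3\,d\tau_2=\frac12w\,dw$. So on the smooth locus of $\mathcal A^*$,
$$\operatorname{div}\omega=H.\tag{2}$$
Adjunction gives $2H|_Q=K_Q=\mathcal O(-2,-2)$. The normal bundle is therefore $\mathcal O(-1,-1)$, which completes (B).

**The contraction.** Let $D$ be the sum of the boundary divisors whose rays have $d(v)=3$. It is $\Gamma$-invariant and avoids the singular points. In $U$ it is given by $q_1=0$. Hence $D\cap Q=\{\text{cusps}\}\times X(2)$, which has bidegree $(3,0)$.

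Choose a $\Gamma$-invariant ample divisor $A$. It has the same bidegree $(a,b)$ on all 20 quadrics. Replacing $A$ by $mA+D$ with $m\gg0$ if necessary, we may assume $a\ne b$. Order the factors so that $a>b$. After passing to a multiple, $A$ is very ample and $H^1(A)=0$.

We now follow the proof of Castelnuovo's contraction theorem. For $1\le j\le b$ there are exact sequences
$$0\to\mathcal O(A+(j-1)H)\to\mathcal O(A+jH)\to\bigoplus_{20\text{ quadrics}}\mathcal O(a-j,b-j)\to0.$$
The last term has no $H^1$, so by induction $H^1(A+jH)=0$ for $0\le j\le b$. Hence every section of $\bigoplus\mathcal O(a-b,0)$ extends to a section of $A+bH$. The sections coming from $A$ vanish on $H$ and embed its complement. So $|A+bH|$ defines a morphism $\varphi:\mathcal A^*\to\mathbb P^N$. Its fibres are single points, except for the lines $\{\mathrm{pt}\}\times\mathbb P^1$ in the quadrics.

The Fujiki–Nakano criterion [FN] says the following. Suppose a divisor in a complex threefold is a $\mathbb P^1$-bundle over a smooth curve, lies in the smooth locus, and has normal bundle of degree $-1$ on the fibres. Then it is the exceptional divisor of the blow-up of that curve in a threefold that is smooth along the curve.

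This gives a contraction $\mathcal A^*\to Z'$ of exactly these lines. The map $\varphi$ descends to an injective holomorphic map $Z'\to\mathbb P^N$. This map is finite, so $Z'$ is projective.

Blow up the 15 singular points of $\mathcal A^*$ and of $Z'$ to obtain $\tilde Z\to Z$. Both are smooth and projective, since the blow-up of $\mathbb C^3/\mu_3$ is the total space of $\mathcal O_{\mathbb P^2}(-3)$. All choices were $\Gamma$-invariant.

**The canonical bundle is trivial.** By (2), $\omega$ has no zeros or poles on $Z$ outside 20 curves and the 15 exceptional planes. Near a singular point, $\omega$ is a unit times $dz_1\wedge dz_2\wedge dz_3$ on $\mathbb C^3$. In a standard chart of the blow-up,
$$d(z_1^3)\wedge d(z_2/z_1)\wedge d(z_3/z_1)=3\,dz_1\wedge dz_2\wedge dz_3.$$
So $\omega$ has order zero along every divisor of $Z$, and $K_Z\cong\mathcal O_Z$.

**The threefold is simply connected.** We use a standard argument (compare [HS]). Since $\mathbb H_2$ is simply connected, projecting a path from $\tau$ to $g\tau$ defines a homomorphism $\Gamma(2)\to\pi_1(\tilde Z)$. It is onto, because any loop can be moved off $H$ and the boundary, and then lifted.

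Each $t_v^2$ maps to a conjugate of a small loop around a boundary divisor, and such a loop is trivial in $\tilde Z$. By Lemma 1(c), $\pi_1(\tilde Z)=1$. Blowing down to smooth curves does not change the fundamental group, so $\pi_1(Z)=1$.

It follows that $h^1(\mathcal O_Z)=0$, and Serre duality gives $h^2(\mathcal O_Z)=0$. This proves (C). ∎
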